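# A Schur–Nevanlinna reduction of bounded order for the truncated matrix moment problem on several intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritzsche, Kirstein and Mädler parametrized all solutions of the truncated matrix moment problem on one compact interval. We extend their theorem to a union of $g+1$ intervals. Every solvable problem, degenerate or not and of any order, is reduced by one polynomial linear fractional transformation to a problem of order at most $4g$, with no increase in matrix size. For generic scalar data we reduce explicitly to order $2g-1$, and we prove that $2g-1$ is optimal.

## 1. Results

Let $K=K_0\cup\dots\cup K_g$ be a union of disjoint compact intervals of positive length, listed from left to right. For $q\times q$ matrices $s=(s_0,\dots,s_m)$, let $\mathcal M_K(s)$ be the set of positive semidefinite matrix measures $\mu$ on $K$ with $\int x^j\,d\mu=s_j$ for $0\le j\le m$. We call $m$ the *order* of the problem. Write
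$$S_\mu(z)=\int\frac{d\mu(x)}{x-z},\qquad \Theta\langle S\rangle=(\Theta_{11}S+\Theta_{12})(\Theta_{21}S+\Theta_{22})^{-1}.$$
The $(m+1)$-st moments of the solutions on the convex hull of $K$ have a smallest and a largest element. Let $r(s)\le q$ be the rank of their difference.

### Previous results

**One interval.** Choque Rivero, Dyukarev, Fritzsche and Kirstein [CDFK] described all solutions in the nondegenerate case, and Zagorodnyuk [Z1] gave an operator approach. The main theorem of Fritzsche, Kirstein and Mädler [FKM] covers all data. It represents the solutions bijectively by a linear fractional transformation of degree at most $2(m+1)$. The parameter class is equivalent to the solution set of a problem of order zero and size $r(s)$.

**Sets with gaps.** Derkach and Malamud [DM] described the solutions of the scalar problem. Zagorodnyuk [Z2] did so for matrix problems of even order. These descriptions use Nevanlinna's formula on the line, with a parameter restricted by data-dependent conditions on the gaps.

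Recent work of Sun and Zalar [SZ] and Jindal and Zalar [JZ] concerns solvability and the dual positivity certificates. The reduction to degree two in [JZ] enlarges the matrix size in proportion to the degree. I know of no earlier reduction to bounded order that keeps the size bounded.

### New results

**Theorem 1.** Let $m\ge4g$, $\mathcal M_K(s)\neq\emptyset$ and $r=r(s)$. If $r=0$, the solution is unique. Otherwise there are $r\times r$ matrices $t=(I,t_1,\dots,t_{4g})$ and a $2q\times2q$ matrix polynomial $\Theta$ with
$$\deg\Theta\le\lceil m/2\rceil+2g+1$$
such that
$$S_\mu=\Theta\langle S_\nu\oplus0_{q-r}\rangle$$
defines a bijection $\nu\mapsto\mu$ from $\mathcal M_K(t)$ onto $\mathcal M_K(s)$. The denominator is invertible at every nonreal point.

For $g=0$, the parameter $\nu$ is an arbitrary measure of mass $I_r$. This is the theorem of [FKM], with the degree bound $\lceil m/2\rceil+1$. For general $g$, the order $4g$ is independent of $m$, of $q$, and of the lengths of the intervals and gaps.

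**Corollary 2.** For $r\ge1$, there is a compact spectrahedron $\Sigma$ of dimension at most $g(4g+1)r^2$ such that $\mathcal M_K(s)$ is parametrized bijectively by tuples $(\tau,\nu_0,\dots,\nu_g)$. Here $\tau\in\Sigma$, and $\nu_j$ is an arbitrary measure on $K_j$ of mass $I_{r_j(\tau)}$, where $0\le r_j(\tau)\le r$.

Call two scalar problems *equivalent* if a linear fractional transformation maps the Stieltjes transforms of the solutions of one onto those of the other. Its coefficients may be any functions meromorphic in the upper half-plane, with determinant not identically zero.

**Theorem 3.** Let $q=1$ and $g\ge1$.

**(a)** Let $m\ge2g+1$. Every solvable $s$ outside a proper real algebraic subset of $\mathbb R^{m+1}$ is equivalent to a scalar problem on $K$ of order $2g-1$. The transformation is explicit and has polynomial coefficients.

**(b)** There is a nonempty open set $\Omega$ of solvable data of order $4g$ such that almost no $s\in\Omega$ is equivalent to a scalar problem on $K$ of order at most $2g-2$. Moreover, every equivalence class meets $\Omega$ in a null set.

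Thus linear growth in $g$ is necessary in Theorem 1. Also, as soon as there is a gap, no countable list of parameter classes can serve for all data.

Two limitations should be noted. For $g\ge1$, the construction in Theorem 1 uses a generic choice and a finite-dimensional minimization, so it is not a closed formula. The best order valid for all matrix data is only located between $2g-1$ and $4g$.

The proofs use three known ideas: the Stieltjes continued fraction, the principle from [DM] that gap conditions depend on endpoint values of a Weyl function, and the classical weights for several intervals [KN, Ch. VIII]. The main new step is Proposition 3.4.

### Conventions

After a translation, $\min K=0$ and $\max K=\beta$. The gaps are $(a_j,b_j)$ for $1\le j\le g$. Put
$$E=\{a_1,b_1,\dots,a_g,b_g,\beta\},\qquad R(z)=\prod_{e\in E}(z-e).$$
Then $\deg R=2g+1$ and $R\le0$ on $K$.

In Sections 2–4, measures are positive semidefinite and compactly supported in $[0,\infty)$. For a measure $\rho$, let $\Lambda_\rho$ be multiplication by $x$ in $L^2(\rho)$, and let $V_\rho^*$ send a vector to the corresponding constant function. Thus $S_\rho=V_\rho(\Lambda_\rho-z)^{-1}V_\rho^*$. The spectral measure of an operator $T$ is denoted by $\mathsf E_T$.

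## 2. Heads and tails

**Lemma 2.1 (Stieltjes step).** Let $c$ be a surjective matrix. The formula
$$S_\mu=-z^{-1}c^*(I+S_\rho)^{-1}c$$
is a bijection between the measures $\mu$ of mass $c^*c$ and all measures $\rho$ of the appropriate size. The moments of $\mu$ up to order $k+1$ and those of $\rho$ up to order $k$ determine each other.

*Proof.* A measure of mass $c^*c$ is uniquely of the form $c^*\mu_1c$ with $\mu_1$ of mass $I$. So assume $c=I$. If $T=\Lambda+V^*V$, then
$$\bigl(I+V(\Lambda-z)^{-1}V^*\bigr)^{-1}=I-V(T-z)^{-1}V^*.$$
If also $V^*=T^{1/2}G$ with $G$ a contraction, the right side equals $-zS_\mu$ for
$$\mu=G^*\mathsf E_TG+(I-G^*G)\delta_0.$$

Given $\rho$, take $(\Lambda,V)=(\Lambda_\rho,V_\rho)$. The contraction $G$ exists because $V^*V\le T$. Given $\mu$, take $T=\Lambda_\mu$, $G=V_\mu^*$, $V=G^*T^{1/2}$, $\Lambda=T-V^*V\ge0$ and $\rho=V\mathsf E_\Lambda V^*$. The assertion about moments follows by expanding at infinity. ∎

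Apply the lemma $m+1$ times to solvable data $s$. This gives a *chain* of surjections $c_j:H_{j-1}\to H_j$ for $0\le j\le m$, where $H_{-1}=\mathbb C^q$. The recursion
$$S_0=S_\mu,\qquad S_j=-z^{-1}c_j^*(I+S_{j+1})^{-1}c_j,\qquad S_{m+1}=S_\rho \tag{1}$$
is a bijection between the measures $\mu$ with moments $s$ and all measures $\rho$ acting in $H_m$. We call $\rho$ the *tail* of $\mu$. With $c=c_m\cdots c_0$,
$$\int x^{m+1}d\mu=\text{const}+c^*\rho(\mathbb R)c. \tag{2}$$

A *head* of size $r$ is a triple $h=(C,\Lambda,V)$. Here $C>0$ is $r\times r$, $\Lambda\ge0$ acts in a finite-dimensional space $\mathcal L$, and $V:\mathcal L\to\mathbb C^r$. For an $r\times r$ measure $\rho$, put
$$X=[V\ \ V_\rho],\qquad T(h,\rho)=(\Lambda\oplus\Lambda_\rho)+X^*C^{-1}X,$$
$$\mathcal A(h)=\{\rho:\operatorname{spec}T(h,\rho)\subset K\}.$$

For a vector polynomial $p=\sum p_jz^j$, put $\Gamma_hp=\sum\Lambda^jV^*p_j$. Polynomial division gives
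$$\Gamma_hp=0\iff V^*p(z)=(\Lambda-z)\xi(z)\ \text{ for some polynomial }\xi. \tag{3}$$
Call $h$ *$k$-regular* if $\Gamma_h$ is injective on polynomials of degree less than $k$.

The space $\mathcal L\ominus\operatorname{ran}\Gamma_h$ reduces $T(h,\rho)$, which equals $\Lambda$ there for every $\rho$. We call the deletion of this space *pruning*. Pruning preserves regularity. If $\mathcal A(h)\ne\emptyset$, the deleted spectrum lies in $K$. Pruning then also preserves $\mathcal A(h)$ and the condition $T(h,\rho)\le\beta$.

For a chain, let $J_0$ be the self-adjoint block tridiagonal matrix on $H_0\oplus\dots\oplus H_{m-1}$ with zero diagonal and subdiagonal $c_1,\dots,c_{m-1}$. The *head of the chain* is
$$\mathcal L=H_{m-1}\oplus H_{m-3}\oplus\cdots,\qquad C=I,\qquad \Lambda=J_0^2|_{\mathcal L},\qquad V=c_mP_{H_{m-1}}.$$
Only nonnegative indices occur, so $\mathcal L=0$ when $m=0$.

**Lemma 2.2.** For this head, $\operatorname{supp}\mu$ and $\operatorname{spec}T(h,\rho)$ agree outside $0$. In particular, $\mu\in\mathcal M_K(s)$ if and only if $\rho\in\mathcal A(h)$.

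*Proof.* Append the spaces $H_{m+1}=L^2(\rho)$ and $H_{m+2}=\overline{\operatorname{ran}}\,\Lambda_\rho$, with links $V_\rho^*$ and $\Lambda_\rho^{1/2}$. Let $J$ be the resulting tridiagonal operator with zero diagonal on $H_0\oplus\dots\oplus H_{m+2}$.

Successive Schur complements of $J-\sqrt z$ give the recursion (1). Hence
$$S_\mu(z)=c_0^*P_{H_0}(J^2-z)^{-1}c_0.$$
The subspace $H_0$ is cyclic for $J$, because the $c_j$ are onto for $j\le m$ and polynomials are dense in $L^2(\rho)$. So $\operatorname{supp}\mu$ is the spectrum of $J^2$ on the even-indexed spaces.

The even and odd parts of $J^2$ have the forms $Y^*Y$ and $YY^*$, so their nonzero spectra agree. The part acting on $\mathcal L\oplus H_{m+1}$ is $T(h,\rho)$. ∎

**Lemma 2.3.** Let $\mathcal M_K(s)\ne\emptyset$ and $r=r(s)$. If $r=0$, the solution is unique. Otherwise, in a suitable orthonormal basis of $H_m$, the tails of the solutions are exactly the measures $\rho\oplus0$ with $\rho\in\mathcal A(h_0)$. Here $h_0=(I,\Lambda,V)$ is a pruned $\lceil m/2\rceil$-regular head of size $r$ satisfying
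$$\Lambda<\beta,\qquad I-V(\beta-\Lambda)^{-1}V^*>0.$$

*Proof.* Consider any pruned head $h=(I,\Lambda,V)$ with $\mathcal A(h)\ne\emptyset$. Then $\Lambda+V^*V\le\beta$. Since $V$ is injective on each eigenspace of $\Lambda$, we have $\Lambda<\beta$. Put $\Delta=I-V(\beta-\Lambda)^{-1}V^*$.

If $T(h,\rho)\le\beta$, then $X^*X\le(\beta-\Lambda)\oplus\beta I$. This last inequality is equivalent to $\rho(\mathbb R)\le\beta\Delta$. For $\rho$ concentrated at $0$, it is also equivalent to $T(h,\rho)\le\beta$. Thus
$$\{\rho(\mathbb R):T(h,\rho)\le\beta\}=\{A:0\le A\le\beta\Delta\}. \tag{4}$$

Apply this to the pruned head of the chain. By (2) and Lemma 2.2, $r=\operatorname{rank}\Delta$. If $r=0$, only $\rho=0$ is possible.

Otherwise let $P$ be the projection onto $\operatorname{ran}\Delta\cong\mathbb C^r$. All tails in (4) satisfy $\rho=P\rho P$. For such tails, the operator $T$ is unchanged if the unpruned head of the chain is replaced by
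$$\bigl(I_r,\ \Lambda+V^*(I-P)V,\ PV\bigr).$$
This head is $\lceil m/2\rceil$-regular. Indeed, if $\deg p=d<\lceil m/2\rceil$, the component of $\Gamma p$ in $H_{m-1-2d}$ is $c_{m-2d}^*\cdots c_m^*p_d\neq0$.

Prune this head to obtain $h_0$. By (4), its matrix $\Delta$ is the old one restricted to its range, which is positive definite. ∎

**Lemma 2.4.** Let $(I,\Lambda,V)$ be a $2g$-regular head of size $r$ with $\Lambda>0$ and $\dim\mathcal L=2gr$. Up to unitary equivalence on $\mathcal L$, it is the head of a chain of invertible $r\times r$ matrices $c_0=I,c_1,\dots,c_{4g}$.

*Proof.* The case $g=0$ is trivial. Otherwise consider
$$J_0=\begin{pmatrix}0&\Lambda^{1/2}\\ \Lambda^{1/2}&0\end{pmatrix}\quad\text{on }\mathcal L\oplus\mathcal L.$$
The spaces $J_0^j(\operatorname{ran}V^*\oplus0)$ for $0\le j<4g$ are independent and have dimension $r$. They lie alternately in the two summands.

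Orthogonalize them and call the results $H_{4g-1},\dots,H_0$. Then $J_0$ is tridiagonal with zero diagonal and invertible links. Take $c_{4g}=V|_{H_{4g-1}}$. ∎

## 3. Shortening the head

Assume $m\ge4g$, so that $h_0$ is $2g$-regular. After diagonalizing $\Lambda$, we can write this head as
$$\mathcal L=\mathbb C^n\oplus\bigoplus_{e\in E}Z_e^\perp,\qquad \Lambda=\operatorname{diag}(\lambda_i)\oplus\bigoplus_{e\in E}eI,\qquad V=\bigl[v_1\ \cdots\ v_n\ \ (W_e^{1/2})_{e\in E}\bigr].$$
Here $\lambda_i<\beta$ and $\lambda_i\notin E$. The matrix $W_e\ge0$ has kernel $Z_e\subset\mathbb C^r$, and $W_\beta=0$.

The *family* of such a head is the manifold obtained by varying:

- $C$ among Hermitian matrices;
- each $v_i$ in $\mathbb C^r$;
- each $\lambda_i$ in its component of $\mathbb R\setminus E$;
- each $W_e$ among positive semidefinite matrices with kernel $Z_e$.

In these coordinates,
$$\Gamma_hp=\bigl((v_i^*p(\lambda_i))_i,\ (W_e^{1/2}p(e))_e\bigr). \tag{5}$$
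For $e\in E$, put
$$N_e=C+\sum_i\frac{v_iv_i^*}{\lambda_i-e}+\sum_{f\in E\setminus\{e\}}\frac{W_f}{f-e}.$$
Let $\Phi_e$ be the compression of $N_e$ to $Z_e$, and let $\Phi=(\Phi_e)_{e\in E}$.

We have $\Phi_\beta\le C$. So every member of the family with $\Phi_\beta>0$ and all $\lambda_i\ge0$ is a head. By Lemma 2.3, $\Phi_\beta(h_0)>0$.

**Lemma 3.1.** If two heads $h,h'$ in one family satisfy $\Phi(h)=\Phi(h')$, then $\mathcal A(h)=\mathcal A(h')$.

*Proof.* First replace $(\Lambda_\rho,V_\rho)$ by any finite-dimensional pair $(\Lambda_1,V_1)$ with $\Lambda_1\ge0$. For $e\in E$, consider
$$B=\begin{pmatrix}\Lambda-e&0&V^*\\0&\Lambda_1-e&V_1^*\\V&V_1&-C\end{pmatrix}.$$
Eliminating $-C$ shows that $B$ has the inertia of $T-e$, with $r$ additional negative eigenvalues.

Alternatively, eliminate the invertible part of $\Lambda-e$, whose inertia is constant in the family. The remaining form is
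$$2\operatorname{Re}\langle W_e^{1/2}\xi,y\rangle+\langle(\Lambda_1-e)f,f\rangle+2\operatorname{Re}\langle V_1f,y\rangle-\langle N_ey,y\rangle,\qquad \xi\in Z_e^\perp.$$
A triangular change of the variable $\xi$ absorbs all other terms involving the $Z_e^\perp$-component of $y$. So the inertia depends on the head only through $\Phi_e$.

The two coupled operators therefore have equally many eigenvalues below, at and above each $e\in E$. Both are nonnegative. Hence one has spectrum in $K$ if and only if the other does.

Now let $\rho\in\mathcal A(h)$ be arbitrary, and put $T=T(h,\rho)$ and $T'=T(h',\rho)$. Let $\mathcal K_k$ be the sum of $\mathcal L$ and the polynomials of degree at most $k$ in $L^2(\rho)$. The finite-dimensional space
$$\mathcal N_k=\bigoplus_{j=0}^g\mathsf E_T(K_j)\mathcal K_k$$
contains $\mathcal K_k$, and the compression of $T$ to it has spectrum in $K$.

This compression is the coupling of $h$ with the compression of $(\Lambda_\rho,V_\rho)$ to $\mathcal N_k\ominus\mathcal L$. By the first part, the compression of $T'$ also has spectrum in $K$. Since $T'\mathcal K_{k-1}\subset\mathcal K_k$, the forms of $(T'-a_j)(T'-b_j)$ and $\beta-T'$ are nonnegative on $\mathcal K_{k-1}$.

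The union of the $\mathcal K_k$ is dense, so $\rho\in\mathcal A(h')$. The reverse inclusion follows by symmetry. ∎

The next lemma uses the existence of a solution to exclude singular points in the level set of $\Phi$.

**Lemma 3.2.** Let $g\ge1$, and let $h,h'$ be as in Lemma 3.1. If $\mathcal A(h)\ne\emptyset$ and $h$ is $g$-regular, then $h'$ is $g$-regular.

*Proof.* Suppose $\Gamma_{h'}p=0$, where $p\neq0$ has degree $d<g$. By (3), $V'^*p=(\Lambda'-z)\xi'$ with $\deg\xi'<d$. The polynomial $u=C'p+V'\xi'$ has degree $d$.

For given vectors $y$ and $w$, the system
$$(\Lambda-e)\xi=V^*y,\qquad Cy+V\xi=w$$
is solvable exactly when $y\in Z_e$ and $P_{Z_e}w=\Phi_ey$. This condition is the same for $h$ and $h'$. Hence, for each $e\in E$, there is $\xi_e\in\mathcal L$ with
$$(\Lambda-e)\xi_e=V^*p(e),\qquad Cp(e)+V\xi_e=u(e).$$

Fix $\rho\in\mathcal A(h)$ and put $T=T(h,\rho)$. Regard $\xi_e$ as a vector in $\mathcal L\oplus L^2(\rho)$. Then $(T-e)\xi_e=\eta(e)$, where
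$$\eta=\bigl(V^*C^{-1}u,\ V_\rho^*(C^{-1}u-p)\bigr).$$
Divide to write $\eta(z)=\eta_0+(T-z)\zeta(z)$, with $\eta_0$ constant and $\deg\zeta<d$. The vectors $y_e=\xi_e-\zeta(e)$ satisfy $(T-e)y_e=\eta_0$. Expanding $\langle(T-e)y_e,y_e\rangle$ gives
$$\langle\eta_0,y_e\rangle=\langle C^{-1}u(e),u(e)-Cp(e)\rangle-2\operatorname{Re}\langle\eta(e),\zeta(e)\rangle+\langle(T-e)\zeta(e),\zeta(e)\rangle.$$
The right side is a polynomial in $e$ of degree at most $2g-2$. Its divided difference over the $2g+1$ points of $E$ vanishes. Thus
$$y=\sum_{e\in E}\frac{y_e}{R'(e)}\quad\text{satisfies}\quad\langle\eta_0,y\rangle=0.$$

The Lagrange basis polynomials sum to $1$, so $R(T)y=\eta_0$. Since $\operatorname{spec}T\subset K$, we have $R(T)\le0$. Therefore $\langle R(T)y,y\rangle=0$ forces $\eta_0=0$.

The $\mathcal L$-component of $\eta=(T-z)\zeta$ now reads
$$V^*\tilde p=(\Lambda-z)P_{\mathcal L}\zeta,\qquad \tilde p=C^{-1}(u-X\zeta).$$
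The polynomial $\tilde p$ has degree exactly $d<g$. By (3), this contradicts the $g$-regularity of $h$. ∎

**Lemma 3.3.** Let $g\ge1$.

(i) At a $2g$-regular head, the derivative of $\Phi$ in the variables $(C,v)$ is onto.

(ii) At a $g$-regular head with distinct $\lambda_i$, the full derivative of $\Phi$ is onto.

*Proof.* A real functional on the target of $\Phi$ is given by Hermitian matrices $Y_e$ with range in $Z_e$. Put
$$F(z)=R(z)\sum_{e\in E}\frac{Y_e}{z-e}.$$
This polynomial has Hermitian coefficients and degree at most $2g$. It satisfies $F_{2g}=\sum Y_e$ and $F(e)W_e=0$. Direct substitution gives
$$\sum_e\operatorname{tr}(Y_e\Phi_e)=\operatorname{tr}(F_{2g}C)+\sum_i\frac{v_i^*F(\lambda_i)v_i}{R(\lambda_i)}+\sum_e\frac{\operatorname{tr}(F'(e)W_e)}{R'(e)}. \tag{6}$$
We must show that $F=0$ whenever the relevant derivative of (6) vanishes.

Vanishing in $(C,v)$ gives $\deg F<2g$ and $F(\lambda_i)v_i=0$. By (5), every column of $F$ lies in $\ker\Gamma_h$. This proves (i).

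For (ii), vanishing in the other variables gives $v_i^*F'(\lambda_i)v_i=0$ and $W_eF'(e)W_e=0$. Let $V_\lambda$ be the restriction of $V$ to an eigenspace of $\Lambda$. Since the $\lambda_i$ are distinct,
$$F(\lambda)V_\lambda=0,\qquad V_\lambda^*F'(\lambda)V_\lambda=0$$
for every eigenvalue $\lambda$. Hence $(z-\Lambda)^{-1}V^*F(z)V(z-\Lambda)^{-1}$ has no poles.

By $g$-regularity, there is a matrix $U$ with $U\Lambda^jV^*=0$ for $j<g-1$ and $U\Lambda^{g-1}V^*=I$. Then
$$D(z)=U(z-\Lambda)^{-1}V^*=z^{-g}\bigl(I+O(z^{-1})\bigr).$$
So $D(z)F(z)D(\bar z)^*$ is a polynomial that is $O(z^{-1})$ at infinity. It vanishes identically, and therefore $F=0$. ∎

**Proposition 3.4.** There is a $2g$-regular head $h'$ with $\Lambda'>0$, $\dim\mathcal L'=2gr$ and $\mathcal A(h')=\mathcal A(h_0)$.

*Proof.* Put $\varphi=\Phi(h_0)$. If $g=0$, take $C=\varphi_\beta$ and all $v_i=0$, apply Lemma 3.1, and prune. Now let $g\ge1$.

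*Step 1: choose the nodes.* Write $\theta=((\lambda_i),(W_e))$ and
$$\mathcal X_\theta=\{(C,v):\Phi(C,v,\theta)=\varphi\}.$$
By Lemma 3.3(i) and the implicit function theorem, $\mathcal X_\theta\ne\emptyset$ for all $\theta$ in an open neighbourhood of the original value. Let $\mathcal O$ be the nonempty open subset on which the $\lambda_i$ are positive and distinct.

By Lemmas 3.2 and 3.3(ii), $\Phi$ is a submersion at every point of $\Phi^{-1}(\varphi)$ lying over $\mathcal O$. Apply Sard's theorem to the projection of this manifold onto $\mathcal O$. It gives a $\theta$ for which $\varphi$ is a regular value of $\Phi(\cdot,\cdot,\theta)$. Fix this $\theta$.

*Step 2: minimize.* On $\mathcal X_\theta$, the equation $\Phi_\beta=\varphi_\beta$ determines $C$ from $v$ and gives
$$\operatorname{tr}C=\text{const}+\sum_i\frac{\|v_i\|^2}{\beta-\lambda_i}.$$
Thus $\operatorname{tr}C$ attains a minimum. By the Lagrange multiplier rule and (6), at the minimizer there is a polynomial $F$ with Hermitian coefficients such that
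$$F(z)=z^{2g}I+\text{lower terms},\qquad F(\lambda_i)v_i=0,\qquad F(e)W_e=0.$$

Prune the minimizer, which here means deleting the indices with $v_i=0$. Call the result $h_1$. It is $g$-regular, and $\mathcal A(h_1)=\mathcal A(h_0)$.

By (5), $\Gamma_{h_1}(Fp)=0$ for every vector polynomial $p$. Division by $F$ shows that $\Gamma_{h_1}$ maps the polynomials of degree less than $2g$ onto $\mathcal L_1$. Its kernel $\mathcal Q$ in that space therefore has dimension $k=2gr-\dim\mathcal L_1$.

*Step 3: restore $2g$-regularity.* Choose new distinct points $x_1,\dots,x_k$ in the interior of $K_0$ and vectors $w_1,\dots,w_k$ so that the functionals $p\mapsto w_l^*p(x_l)$ are independent on $\mathcal Q$. This can be done successively, since a nonzero polynomial has only finitely many zeros.

Adjoin the nodes $x_l$ to $h_1$, with vectors $\varepsilon w_l$. For $\varepsilon=0$, this changes neither $\Phi$ nor $\mathcal A$. By Lemma 3.3(ii) at $h_1$, for small $\varepsilon>0$ we can change the old variables by $o(1)$ to keep $\Phi=\varphi$. Lemma 3.1, applied in the enlarged family, shows that $\mathcal A$ is unchanged.

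The new space has dimension $2gr$, and all nodes are positive. Divide the $k$ new rows of (5) by $\varepsilon$. On polynomials of degree less than $2g$, the resulting map tends to an isomorphism as $\varepsilon\to0$. Hence the new head is $2g$-regular for small $\varepsilon>0$. ∎

## 4. Proof of Theorem 1 and Corollary 2

Take $h'=(C',\Lambda',V')$ from Proposition 3.4. By Lemma 2.4, $(I,\Lambda',C'^{-1/2}V')$ is the head of a chain $c'_0=I,c'_1,\dots,c'_{4g}$ of invertible matrices. Let $t$ be the moments up to order $4g$ determined by this chain.

The substitution $\hat\rho=C'^{-1/2}\rho\,C'^{-1/2}$ identifies the coupled operators of these two heads. Lemmas 2.2 and 2.3 now give bijections
$$\mathcal M_K(t)\longrightarrow\mathcal A(h')=\mathcal A(h_0)\longrightarrow\mathcal M_K(s).$$

It remains to write the composite as a matrix polynomial. Embed each $H_j$ isometrically in $\mathbb C^q$, with projection $P_j$, and extend operators by zero. Arrange that the subspace in Lemma 2.3 becomes $\mathbb C^r\oplus0$. Write $c_j=P_jA_j$ with $A_j$ invertible. The step $S_{j+1}\mapsto S_j$ in (1) has coefficient matrix
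$$\begin{pmatrix}0&-A_j^*P_j\\ zA_j^{-1}&zA_j^{-1}\end{pmatrix}.$$

For $c=c'_j$, the inverse step is $S\mapsto-I-z^{-1}cS^{-1}c^*$. On matrices $S\oplus0$, it has coefficient matrix
$$\begin{pmatrix}(-z(c^*)^{-1})\oplus0&(-c)\oplus0\\ (z(c^*)^{-1})\oplus0&0\oplus zI_{q-r}\end{pmatrix}.$$
The congruence $\hat\rho\mapsto\rho$ has a constant block diagonal coefficient matrix, which we absorb into a neighbouring factor. By Lemma 2.1, every denominator is invertible for nonreal $z$.

There are $m+4g+2$ linear factors, each strictly block upper triangular at $z=0$. The product of two consecutive factors is therefore divisible by $z$. Group the factors in pairs and cancel $z$ from each pair. This gives $\Theta$ of degree at most $\lceil(m+4g+2)/2\rceil$, proving Theorem 1. ∎

For Corollary 2, we split the reduced measure among the intervals, a device also used in [AT]. Let $\Sigma$ consist of the decompositions $t=t^0+\dots+t^g$ in which $t^j$ is solvable on $K_j$.

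By [CDFK], a sequence $y$ of order $2n$ is solvable on $[a,b]$ exactly when
$$[y_{i+k}]_{i,k=0}^{n}\ge0,\qquad [-ab\,y_{i+k}+(a+b)y_{i+k+1}-y_{i+k+2}]_{i,k=0}^{n-1}\ge0.$$
Thus $\Sigma$ is a spectrahedron of dimension at most $g(4g+1)r^2$. It is bounded because $0\le t_0^j\le I$. Restricting measures to the intervals gives
$$\mathcal M_K(t)\cong\bigsqcup_{\tau\in\Sigma}\ \prod_{j=0}^g\mathcal M_{K_j}(t^j).$$
Apply Theorem 1 with $g=0$ to each factor. ∎

## 5. Proof of Theorem 3(a)

Let $L$ be the functional with $L(x^j)=s_j$. By Carathéodory's theorem, the convex cone of solvable data is semialgebraic. Its boundary therefore lies in a proper algebraic set, and we may assume that $s$ is interior. Then $L(f)>0$ for every nonzero $f$ of degree at most $m$ that is nonnegative on $K$. Extend $L$ to degree $m+1$ using any solution.

### Choice of a weight

Let $\epsilon=1$ if $m$ is odd, and $\epsilon=x$ if $m$ is even. For $J\subset\{1,\dots,g\}$, put
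$$w_J=\epsilon\prod_{j\in J}(x-a_j)(x-b_j),\qquad n_J=\tfrac12(m+1-\deg w_J)\ge1.$$
Let $p_J$ be the monic orthogonal polynomial of degree $n_J$ for $f\mapsto L(w_Jf)$. It is determined by $s$, and its zeros are simple and lie in $(0,\beta)$.

**Choose $J$ to maximize $L(w_Jp_J^2)$**, and drop the subscript. Let $Z$ be the zero set of $w$. For $e\in Z$, put
$$u_e=L\bigl(wp^2/(x-e)\bigr).$$

We assume that $p$ is nonzero at every endpoint of $K$, and that every $u_e\ne0$. For each $J$, these conditions exclude only a proper algebraic set. Indeed, the numbers $L(wx^k)$ for $k<2n$ and $L(w/(x-e))$ for $e\in Z$ are linear coordinates on the data. The first group determines $p$ and allows it to be any monic polynomial with simple real zeros. Also, $u_e$ is $p(e)^2L(w/(x-e))$ plus a function of the first group.

Let $x_i$ and $\gamma_i>0$ be the Gauss nodes and weights for $L(w\,\cdot)$. For $\deg f\le m$,
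$$L(f)=\sum_{i=1}^n\frac{\gamma_i}{w(x_i)}f(x_i)+\sum_{e\in Z}\frac{u_e}{w'(e)p(e)^2}f(e). \tag{7}$$
This is checked on the basis
$$wx^k\quad(k<2n),\qquad wp^2/(x-e)\quad(e\in Z). \tag{8}$$

We claim that each gap $(a,b)=(a_j,b_j)$ has one of two types:

- **Type I:** $p$ has a zero in the gap.
- **Type II:** $p$ has no zero there, $j\in J$, and $u_a>0$ or $u_b<0$.

Suppose neither holds. Put $J'=J\triangle\{j\}$ and apply (7) to $w_{J'}p_{J'}^2-wp^2$, which has degree at most $m$. The result is a combination, with positive coefficients, of values of $p_{J'}^2$. The points are the $x_i$, together with $a$ and $b$ if $j\in J$. In both cases there are $\deg p_{J'}+1$ points, so the result is positive. This contradicts maximality and proves the claim.

### Reduction to endpoint inequalities

Call $a_j$ and $\beta$ *upper* endpoints, and $0$ and $b_j$ *lower* endpoints. For endpoints outside $Z$, set $u_e=-\infty$ at upper ones and $u_e=+\infty$ at lower ones. Values at endpoints will mean limits from $\mathbb R\setminus K$.

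Let $\mu$ be a solution and put $U=S_{wp^2\mu}$. Then $U\not\equiv0$. Otherwise $\mu$ would be the quadrature (7), which by the claim has a node in a gap or a negative weight.

For $e\in Z$,
$$U(e)=u_e-w'(e)p(e)^2\mu(\{e\}). \tag{9}$$
Hence
$$U(e)\ge u_e\ \text{ at upper endpoints},\qquad U(e)\le u_e\ \text{ at lower endpoints}. \tag{10}$$

By orthogonality, $U=pQ$ with $Q=S_{wp\mu}$. Also, $U$ is strictly increasing on each gap. Therefore:

- In a gap of type I, $U$ has one simple zero, which is the only zero of $p$ there. Moreover, $u_a\le U(a)<0<U(b)\le u_b$.
- In a gap of type II, the numbers $u_a\le U(a)<U(b)\le u_b$ all have the same sign.
- Outside $[0,\beta]$, $U$ has no real zeros, and $U(\beta)<0<U(0)\le u_0$.

Thus $Q$ has no zeros in $\mathbb R\setminus K$, and $U(e)$ always has the sign of $u_e$.

We use the classical Jacobi continued fraction [A] in the following form. Let $p_-$ be the monic orthogonal polynomial of degree $n-1$, and put $\delta=L(wp_-^2)>0$. Consider the compactly supported positive measures $\tilde\mu$ on $\mathbb R$ that represent $L(w\,\cdot)$ up to degree $2n-1$, other than the Gauss rule. The formula
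$$\phi=S_{p_-\tilde\mu}/S_{p\tilde\mu}$$
puts them in bijection with the functions $\phi=\ell z+c+S_\rho$, where $\ell>0$, $c\in\mathbb R$, and $\rho\ge0$ has compact support. If $q_n,q_{n-1}$ are the polynomials of the second kind, then
$$S_{\tilde\mu}=-\frac{q_n\phi-q_{n-1}}{p\phi-p_-},\qquad S_{p^2\tilde\mu}=-\frac{\delta}{\phi-\psi},\qquad \psi=\frac{p_-}{p}. \tag{11}$$
The residues of $\psi$ are positive.

Put $\kappa_e=\psi(e)-\delta/u_e$, with $\delta/(\pm\infty)=0$. Let $\mathcal F$ consist of the above functions $\phi$ with $\rho$ supported on $K$ and
$$\phi(e)\ge\kappa_e\ \text{ at upper endpoints},\qquad \phi(e)\le\kappa_e\ \text{ at lower endpoints}. \tag{12}$$
Taking $\tilde\mu=w\mu$, the sign analysis shows that each solution gives an element of $\mathcal F$. By (9), this map is injective.

Conversely, let $\phi\in\mathcal F$. The function $\phi-\psi$ is strictly increasing on each interval of $\mathbb R\setminus K$ without a pole. By (12):

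- In a gap of type I, it is positive before its pole and negative after it.
- In a gap of type II, it lies between $-\delta/u_a$ and $-\delta/u_b$, which have the same sign.
- It is positive on $(\beta,\infty)$ and negative on $(-\infty,0)$.

So $p\phi-p_-$ has no zero in $\mathbb R\setminus K$. By (11), $\tilde\mu$ is supported on $K$. At each $e\in Z$, the function $U=S_{p^2\tilde\mu}$ has a finite limit satisfying (10).

Since $p(e)\ne0$, it follows that $\tilde\mu$ has no atoms in $Z$ and that $\tilde\mu/w$ is a finite measure. Add the nonnegative endpoint masses prescribed by (9). The resulting measure represents $L$ on the basis (8). Thus $\mathcal M_K(s)$ is in bijection with $\mathcal F$.

### The reduced moments

Put $\hat R(z)=-zR(z)$, so that $\hat R\ge0$ on $K$. Let $\Pi$ be the polynomial of degree at most $2g+1$ with $\Pi(e)=\kappa_e$ at all $2g+2$ endpoints. Define
$$t_k=\sum_{e\in E\cup\{0\}}\frac{\kappa_e\,e^k}{\hat R'(e)},\qquad 0\le k\le2g-1.$$
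We claim that
$$\phi=\Pi+\hat R\,S_\nu \tag{13}$$
is a bijection from $\mathcal M_K(t)$ onto $\mathcal F$.

For any measure $\nu$ on $K$, the right side is $S_{\hat R\nu}$ plus a real polynomial. Its endpoint values are $\kappa_e-\hat R'(e)\nu(\{e\})$, so (12) holds. It is $O(z)$ at infinity exactly when $\nu$ has moments $t$. In that case its linear coefficient is positive, because
$$\ell\beta\ge\phi(\beta)-\phi(0)\ge\psi(\beta)-\psi(0)>0.$$

Conversely, let $\phi\in\mathcal F$. By (12) and monotonicity, its endpoint values are finite. Hence
$$\nu=\frac{\rho}{\hat R}+\sum_e\frac{\kappa_e-\phi(e)}{\hat R'(e)}\,\delta_e$$
is a finite positive measure. The difference of the two sides of (13) is a polynomial of degree at most $2g+1$ that vanishes at $2g+2$ points. So (13) holds.

Finally, $S_{w\mu}-wS_\mu$ is a polynomial determined by $s$. Together with (11) and (13), this gives the required transformation. ∎

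## 6. Proof of Theorem 3(b)

For $\operatorname{Im}z>0$, let
$$\mathcal W(s,z)=\{S_\mu(z):\mu\in\mathcal M_K(s)\}.$$
By Carathéodory's theorem, these sets form a semialgebraic family in $s$ for each fixed $z$.

Suppose a circle or line meets such a set only in boundary points, and the intersection consists of $g+1$ disjoint nondegenerate closed arcs. List their endpoints in any order as $y_1,\dots,y_{2g+2}$. Call the vector of cross-ratios
$$\bigl([y_1,y_2,y_3,y_k]\bigr)_{k=4}^{2g+2}\in\mathbb R^{2g-1}$$
a *signature* of the set. Signatures are Möbius invariant.

Each $\mathcal W(s,z)$ has only finitely many signatures. Indeed, its boundary lies on an algebraic curve, which contains arcs of only finitely many circles.

Let $\operatorname{Sig}(s)$ be the union of the signatures over all $z\in\mathbb Q+i\mathbb Q_{>0}$. This set is countable, and it is unchanged when $s$ is multiplied by a positive number.

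Fix $z$, and let $t$ range over data of order $k$ with $t_0=1$. By Tarski–Seidenberg, the pairs consisting of $t$ and a signature of $\mathcal W(t,z)$ form a semialgebraic set. Its fibres over $t$ are finite, so its dimension is at most $k$. Consequently
$$\mathcal Z=\bigcup_{\operatorname{order}(t)\le2g-2}\operatorname{Sig}(t)$$
is a null set in $\mathbb R^{2g-1}$.

Now take
$$0<\lambda_1<\dots<\lambda_{2g}<a_1,\qquad w_i>0,\qquad \sum_i\frac{w_i}{a_1-\lambda_i}<1.$$
By Lemma 2.4, the head $h=(1,\operatorname{diag}(\lambda_i),(\sqrt{w_i}))$ and a mass $s_0>0$ determine data $s$ of order $4g$. The map $(s_0,\lambda,w)\mapsto s$ is smooth. It is injective because the data determine the head. By invariance of domain, its image $\Omega\subset\mathbb R^{4g+1}$ is open.

By (1), $\mathcal W(s,z)$ is a Möbius image of
$$\mathcal W'=\{-zS_\rho(z):\rho\in\mathcal A(h)\}.$$
We have
$$\operatorname{Im}\bigl(zS_\rho(z)\bigr)=\operatorname{Im}z\int\frac{x\,d\rho(x)}{|x-z|^2}.$$
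So $\mathcal W'$ lies in the closed lower half-plane. Its real points are exactly the numbers $c\ge0$ with $c\delta_0\in\mathcal A(h)$.

The eigenvalues of $T(h,c\delta_0)$ in $(a_1,\infty)$ are the solutions there of $M(x)=c$, where
$$M(x)=x\Bigl(1+\sum_i\frac{w_i}{\lambda_i-x}\Bigr).$$
On $[a_1,\infty)$, this function is positive and increases to infinity. Therefore
$$\mathcal W'\cap\mathbb R=[0,M(a_1)]\cup M(K_1)\cup\dots\cup M(K_g).$$
In particular, $s$ is solvable. The cross-ratios of $0$ and the numbers $M(e)$, $e\in E$, form a signature $\sigma(s)$ of $\mathcal W(s,z)$ for every $z$.

For fixed $\lambda$, the linear map
$$(C,w)\longmapsto\Bigl(e\Bigl(C+\sum_i\frac{w_i}{\lambda_i-e}\Bigr)\Bigr)_{e\in E}$$
is invertible, since a nonzero numerator of degree at most $2g$ cannot vanish at $2g+1$ points. The cross-ratio map is a submersion and is invariant under scaling. Hence its restriction to $C=1$ is a submersion.

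It follows that $\sigma^{-1}$ takes null sets in $\mathbb R^{2g-1}$ to null sets in $\Omega$.

Finally, suppose $s\in\Omega$ is equivalent to $t$. Choose $z\in\mathbb Q+i\mathbb Q_{>0}$ at which the coefficient matrix is finite and invertible. Then $\mathcal W(s,z)$ is a Möbius image of $\mathcal W(t,z)$, so $\sigma(s)\in\operatorname{Sig}(t)$. Both assertions follow, since $\mathcal Z$ is null and each $\operatorname{Sig}(t)$ is countable. ∎
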